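\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\Met}{\mathcal{M}\mathrm{et}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Id}{\operatorname{Id}}

\title[Automorphisms of generic invariant gradients]
{Automorphisms of generic invariant gradient vector fields: a proof without linearisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $\Gamma$ act smoothly and effectively on a closed connected
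manifold, preserving a Morse function $f$. Mundet i Riera proved that, for a
generic invariant metric, the diffeomorphisms preserving the gradient of $f$ are
just the compositions of its flow with elements of $\Gamma$. We give a short
proof of this theorem which uses no normal forms, representation theory or
transversality. It rests on an elementary estimate: near sinks and sources, the
Lipschitz constant of an automorphism controls all its derivatives. The proof
also shows that the theorem holds inside each conformal class of invariant
metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector field which is invariant under a finite group has two evident kinds of
symmetries, the elements of the group and the maps of its own flow.
Mundet i Riera \cite{M} showed that these generate all the symmetries of a
generic invariant gradient vector field. The purpose of this paper is to give a
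simpler proof of his theorem.

We fix the following data. $M$ is a closed connected smooth manifold of dimension
$n\geq 1$, $\Gamma$ is a finite group acting smoothly and effectively on $M$,
and $f:M\to\RR$ is a $\Gamma$-invariant Morse function, with critical set
$\Crit(f)$. Let $\Met^{\Gamma}$ be the space of $\Gamma$-invariant Riemannian
metrics, with the $C^{\infty}$ topology. For $g\in\Met^{\Gamma}$ we write
$X^g=\nabla^gf$ for the gradient of $f$, $\Phi^g_t$ for its flow, and
$\Aut(X^g)$ for the group of smooth diffeomorphisms $\phi$ of $M$ with
$\phi_*X^g=X^g$. The group $\Gamma\times\RR$ acts on $M$ through the homomorphism
$$\iota_g:\Gamma\times\RR\to\Aut(X^g),\qquad \iota_g(\gamma,t)=\gamma\,\Phi^g_t.$$
We call a set residual if it is an intersection of countably many dense open
sets.

\begin{theorem}[Mundet i Riera]\label{thm:main}
There is a residual set $\Met_f\subset\Met^{\Gamma}$ such that $\iota_g$ is an
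isomorphism for all $g\in\Met_f$. In particular $\Aut(X^g)/\RR\simeq\Gamma$ for
these metrics.
\end{theorem}

We will only perturb metrics by multiplying them by functions, which changes the
speed of the trajectories and nothing else. As a result the same argument gives
a statement which is not in \cite{M}.

\begin{theorem}\label{thm:conformal}
For any $g_0\in\Met^{\Gamma}$, Theorem \ref{thm:main} remains true if
$\Met^{\Gamma}$ is replaced by the space $[g_0]$ of invariant metrics conformal
to $g_0$.
\end{theorem}

To prove both theorems at once, we let $\sS$ stand from now on for either
$\Met^{\Gamma}$ or $[g_0]$.

The existence of some vector field with automorphism group $\Gamma\times\RR$,
for $n\geq2$, is due to Turiel and Viruel \cite{TV}. For trivial $\Gamma$,
Theorem \ref{thm:main} is related to Smale's problem on the centralizer of a
generic dynamical system. That problem was studied in the smooth category by
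Kopell \cite{K}, Anderson \cite{A1,A2} and Palis and Yoccoz \cite{PY}, among
others, and was solved for $C^1$ diffeomorphisms by Bonatti, Crovisier and
Wilkinson \cite{BCW}. For flows without prescribed symmetry, Bakker, Fisher and
Hasselblatt \cite{BFH} obtain trivial centralizers on a dense open set of the
smooth Axiom A flows with no cycles that have a sink or a source.

The proof in \cite{M}, like those in \cite{K,A1,PY}, starts by linearising near
sinks and sources, by means of Sternberg's theorem \cite{St}. It needs a version
of that theorem which is equivariant and continuous in parameters, and hence a
study of the multiple eigenvalues forced by the isotropy representations. It
then uses Kopell's description of the centralizer of a nonresonant linear
contraction, and applies Sard's theorem to the action of these centralizers on
tuples of trajectories. None of these steps occurs here, and for $n>1$ we impose
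no condition on the eigenvalues. (Theorem \ref{thm:conformal} does not allow a
nonresonance condition, since conformal changes preserve resonances.) Besides
calculus and basic Riemannian geometry, we use Baire's theorem, the stable
manifold theorem, and the interpolation inequality \eqref{eq:interpolation}.

\subsection{Main ideas of the proof}
Let $R_g\subset M$ be the union of the trajectories of $X^g$ that go from a
source to a sink. The following fact needs no genericity. It is proved in
Section \ref{s:orbits}, independently of the rest of the argument.

\begin{proposition}\label{prop:orbits}
For every $g\in\Met^{\Gamma}$ the homomorphism $\iota_g$ is injective. Its image
contains every $\phi\in\Aut(X^g)$ such that $\phi(x)\in(\Gamma\times\RR)\cdot x$
for all $x\in R_g$.
\end{proposition}

So we have to exclude automorphisms $\phi$ that move a small open set $U$ off
all the trajectories meeting $\Gamma U$. Take a trajectory through $U$ which is
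near a source at time $0$, at a point $x$, and near a sink at time $2T$. Consider
at $x$ the identity
\begin{equation}\label{eq:key}
\Phi^g_{2T}=\phi^{-1}\circ\Phi^g_{2T}\circ\phi.
\end{equation}
On the right, $\phi$ is evaluated near a source and $\phi^{-1}$ near a sink. We
show in Section \ref{s:estimate} that their derivatives there are controlled by
their Lipschitz constants. The middle factor follows a trajectory that misses
$\Gamma U$. So, given the Lipschitz constants, the derivatives of the right hand
side have bounds which do not involve the metric on $\Gamma U$. But if $n>1$, a
small change of the metric on $\Gamma U$ makes a high derivative of the left hand
side as large as we wish. Hence the metrics admitting such a $\phi$, with given
Lipschitz constants, are nowhere dense (Section \ref{s:metrics}). The theorems
follow for $n>1$ in Section \ref{s:proof}. The perturbation is written out in the
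appendix, and the circle is treated in Section \ref{s:circle}.

Several ingredients have precedents. It is customary in centralizer problems to
show first that orbits are preserved, and Lipschitz constants are used to organise
a category argument in \cite{BCW}. That a contraction dominates in derivatives of
high order is the mechanism behind \cite{St} and \cite{K}. Our estimate can be
seen as a uniform substitute for Anderson's theorem \cite{A2} that the centralizer
of a contraction is polynomial in suitable coordinates. In
Section \ref{s:orbits} we reprove the identity principle for maps commuting with a
contraction (see \cite{K,A2}), and we cover $M$ by closures of basins as in
\cite{TV}. The generic conditions on the circle are those of \cite{M}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:conformal} for $\dim M=1$}
\label{s:circle}

Identify $M$ with $\RR/\ZZ$ and write $g=w\,d\theta^2$, so that
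$X^g=(f'/w)\,\partial_\theta$. On $M\setminus\Crit(f)$ the form
$\tau_g=(w/f')\,d\theta$ is determined by $\tau_g(X^g)=1$, so it is preserved by
$\Aut(X^g)$. It has simple poles at the critical points, and we consider the
principal value
$$\chi(g)=\lim_{\epsilon\to0}
\int_{M\setminus\bigcup_{c\in\Crit(f)}(c-\epsilon,c+\epsilon)}\tau_g.$$
This is another expression for the invariant $\chi$ of \cite[\S2]{M}. It is
linear in $w$ and continuous for the $C^1$ norm. Since the poles are simple, the
limit is unchanged if we remove instead shrinking intervals
$(c-\epsilon',c+\epsilon'')$ with $\epsilon'/\epsilon''\to1$. An automorphism
takes symmetric intervals to intervals of this kind. By change of variables,
$\chi(g)=-\chi(g)$ whenever $X^g$ has an orientation reversing automorphism.

Let $\Met_f$ consist of the $g\in\sS$ such that:
\begin{enumerate}
\item the eigenvalues $f''(c)/w(c)$ of $X^g$ at critical points $c$ lying in
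different $\Gamma$-orbits are different;
\item if $\Gamma$ preserves the orientation, then $\chi(g)\neq0$.
\end{enumerate}
Both conditions are open. The first is dense, because the values of an invariant
conformal factor on different $\Gamma$-orbits can be varied independently. For the
second, if $\Gamma$ preserves the orientation then it preserves $\{f'>0\}$, so
there is a nonzero invariant function $\rho\geq0$ with compact support in this
set. Then $\chi((1+s\rho)g)=\chi(g)+s\int\rho\,\tau_g$ with $\int\rho\,\tau_g>0$.
Thus $\Met_f$ is open and dense in $\sS$.

Let $g\in\Met_f$ and $\phi\in\Aut(X^g)$. If some $\sigma\in\Gamma$ reverses the
orientation, let $c$ be a fixed point of $\sigma$. It is critical, because
$f'(c)\sigma'(c)=f'(c)$ and $\sigma'(c)<0$. If there is no such $\sigma$, let $c$
be any critical point. By (1), after composing $\phi$ with an element of $\Gamma$
we have $\phi(c)=c$. We may also assume that $\phi$ preserves the orientation: in
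the first case compose with $\sigma$ if needed, and in the second use (2). Then
$\phi$ maps each component of $M\setminus\Crit(f)$ to itself. These components are
trajectories, so Proposition \ref{prop:orbits} shows that $\iota_g$ is an
isomorphism. \qed

\section{Automorphisms near sinks and sources}\label{s:estimate}

\subsection{Preliminaries}\label{ss:prelim}
At a critical point $c$ the endomorphism $DX^g(c)$ is the Hessian of $f$ with
respect to $g$, so it is self-adjoint and invertible. The sinks of $X^g$ are the
local maxima of $f$ and the sources are the local minima. Together they form a
finite set $\EE$, independent of $g$. Their basins (of attraction and of
repulsion, respectively) are open, and on compact subsets of a basin the
convergence to the critical point is uniform and exponential. Every trajectory
converges to a critical point in each direction of time. By the stable manifold
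theorem, the points converging in positive time to a critical point other than a
sink lie in finitely many immersed submanifolds of positive codimension, and
likewise for negative time and sources. So $R_g$ is open and dense. An
automorphism of $X^g$ commutes with the flow, permutes the sinks, permutes the
sources, and preserves $R_g$.

An isometry of a connected manifold is determined by its value and derivative at
one point. Hence an element of $\Gamma$ which fixes a point and has derivative
$\Id$ there is trivial. In particular the fixed set of each $\gamma\neq1$ is
nowhere dense, and the points with trivial stabilizer form a dense open set.

Distances $d$, Lipschitz constants and $C^m$ norms on $M$ refer to an auxiliary
metric, fixed once and for all. We write $j^m_z\phi$ for the $m$-jet at $z$ of a
map $\phi:M\to M$. A set of $m$-jets is called \emph{bounded} if it is relatively
compact in the jet space. This means that the partial derivatives of order at most
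$m$ are uniformly bounded in a finite cover of $M$ by compact coordinate balls. By
the chain rule, compositions of jets from bounded sets form a bounded set.

We recall the classical interpolation inequality (see for instance
\cite[Appendix A]{H}). If $B\subset\RR^n$ is a closed ball and $l\geq1$ is an
integer, there is a constant $C$ such that all smooth functions $u$ on $B$ satisfy
\begin{equation}\label{eq:interpolation}
\|u\|_{C^j(B)}\leq C\,\|u\|_{C^0(B)}^{1-j/l}\,\|u\|_{C^l(B)}^{j/l},
\qquad j=0,\dots,l.
\end{equation}

\subsection{A Lipschitz bound controls all derivatives}

\begin{lemma}\label{lemma:estimate}
Let $g\in\sS$, let $K\geq1$, and let $N\subset M$ be a compact neighborhood of
$\EE$. There exist $\delta>0$, $m_0\geq2$ and an open neighborhood $\uU\subset\sS$
of $g$ such that the following holds for every $m\geq m_0$. Put
$$\uU_m=\{h\in\uU\mid \|X^h-X^g\|_{C^m(N)}<1\}.$$
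Then the jets $j^m_z\phi$, where $d(z,\EE)<\delta$ and $\phi$ is a $K$-Lipschitz
automorphism of $X^h$ for some $h\in\uU_m$, form a bounded set.
\end{lemma}

\begin{proof}
For each $p\in\EE$ take coordinates centered at $p$ in which $g(p)$ is the standard
scalar product, so that $DX^g(p)$ is a definite symmetric matrix. By continuity
there are closed coordinate balls $B'_p\subset N$ centered at $p$, constants
$\lambda,\Lambda>0$ and an open neighborhood $\uU$ of $g$ such that, on $B_p'$,
\begin{equation}\label{eq:definite}
\lambda|v|^2\leq\mp\langle DX^h\,v,v\rangle\leq\Lambda|v|^2
\qquad(h\in\uU,\ v\in\RR^n).
\end{equation}
The sign is $-$ at sinks and $+$ at sources. Take concentric closed balls
$B_p\subset B'_p$ so small that any $K$-Lipschitz map sending $p$ to a point
$q\in\EE$ sends $B_p$ into $B'_q$. Choose $\delta$ so that the $B_p$ cover the
$\delta$-neighborhood of $\EE$, and $m_0\geq2$ so that $m_0\lambda-\Lambda\geq1$.

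Let $m$, $h$ and $\phi$ be as in the statement, and write $X=X^h$. We bound the
derivatives of $\phi:B_p\to B'_{\phi(p)}$ in the chosen coordinates. The letter $C$
denotes constants independent of $h$ and $\phi$. Thus $|D\phi|\leq C$, and the
derivatives of $X$ of order at most $m$ are bounded by $C$ on both balls.
Replacing $X$ by $-X$ if necessary, we assume that $p$ and $\phi(p)$ are sinks.
Then \eqref{eq:definite} and $X(0)=0$ give $\langle X(z),z\rangle\leq-\lambda|z|^2$,
so the forward flow maps $B_p$ into itself.

Differentiate the equation $D\phi\cdot X=X\circ\phi$ $m$ times. For the
$m$-linear map $P=D^m\phi$ and its derivative $\partial_XP$ along $X$ we get
\begin{equation}\label{eq:transport}
\partial_XP=(DX\circ\phi)\,P-\sum_{i=1}^mP(\,\cdot\,,\dots,DX\,\cdot\,,\dots,\,\cdot\,)+Q,
\end{equation}
where $DX$ acts on the $i$-th argument. The remainder $Q$ is a sum of terms, each
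the product of a derivative of $X$ of order at most $m$ with either
\begin{equation}\label{eq:terms}
D^j\phi\quad(1\leq j<m)\qquad\text{or}\qquad
D^{j_1}\phi\cdots D^{j_r}\phi\quad\Big(r\geq2,\ j_i\geq1,\ \sum j_i=m\Big).
\end{equation}
Take the Euclidean scalar product of \eqref{eq:transport} with the tensor $P$.
Applying \eqref{eq:definite} to one index of $P$ at a time, we find
$$\tfrac12\,\partial_X|P|^2\geq(m\lambda-\Lambda)|P|^2-|Q||P|\geq|P|^2-|Q||P|.$$
At a point where $|P|$ attains its maximum on $B_p$ the left hand side is $\leq0$,
because the forward trajectory stays in $B_p$. Therefore
\begin{equation}\label{eq:max}
\max_{B_p}|D^m\phi|\leq\max_{B_p}|Q|.
\end{equation}

Put $A=1+\|D\phi\|_{C^{m-1}(B_p)}$, which is finite since $\phi$ is smooth, and
$\kappa=(m-2)/(m-1)$. By \eqref{eq:interpolation} applied to $D\phi$, we have
$|D^j\phi|\leq CA^{(j-1)/(m-1)}$ for $1\leq j\leq m$. So every expression in
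\eqref{eq:terms} is bounded by $CA^{\kappa}$, and by \eqref{eq:max} so is
$D^m\phi$. Hence $A\leq CA^{\kappa}$. Since $\kappa<1$, this bounds $A$.
\end{proof}

\section{The space of metrics $\Met_{U,K}$}\label{s:metrics}

In this section $\dim M>1$.

\subsection{Definition of $\Met_{U,K}$}
Let $K\geq1$ be an integer, and let $U\subset M$ be a nonempty open set whose
closure contains no critical point of $f$.

\begin{definition}
An automorphism $\phi$ of $X^g$ \emph{displaces} $U$ if no trajectory of $X^g$ meets
both $\phi(U)$ and $\Gamma U$. Let $\bB_{U,K}$ be the set of $g\in\sS$ for which
$U$ is displaced by some $\phi\in\Aut(X^g)$ with $\phi$ and $\phi^{-1}$ both
$K$-Lipschitz. We define
$$\Met_{U,K}=\sS\setminus\overline{\bB_{U,K}}.$$
\end{definition}

\subsection{$\Met_{U,K}$ is open and dense in $\sS$}
Openness holds by definition. For density we use the following perturbation, which
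is constructed in the appendix.

\begin{lemma}\label{lemma:perturbation}
Let $g\in\sS$, $T>0$ and $m\geq2$. Let $y\in U$ have trivial stabilizer, and put
$x=\Phi^g_{-T}(y)$. There are metrics $g_k\in\sS$ such that $g_k-g$ has compact
support in $\Gamma U$, $g_k\to g$ in the $C^{m-1}$ norm, and the jets
$j^m_x\Phi^{g_k}_{2T}$ are unbounded.
\end{lemma}

\begin{lemma}\label{lemma:dense}
$\Met_{U,K}$ is dense in $\sS$.
\end{lemma}

\begin{proof}
Write $\bB=\bB_{U,K}$, and suppose that $\overline{\bB}$ has an interior point $g$.
Apply Lemma \ref{lemma:estimate} with $N=M\setminus\Gamma U$ to obtain $\delta$,
$m_0$ and $\uU$. Choose $y\in U\cap R_g$ with trivial stabilizer, and $T>0$ so large
that $x=\Phi^g_{-T}(y)$ and $\Phi^g_T(y)$ are at distance less than $\delta/K$ from
$\EE$. Shrink $\uU$ so that $\uU\subset\overline{\bB}$ and
$$\Phi^h_T(x)\in U,\qquad d(\Phi^h_{2T}(x),\EE)<\delta/K
\qquad\text{for all }h\in\uU.$$
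By the definition of the $C^\infty$ topology, we can fix $m\geq m_0$ such that $\uU$
contains every $h\in\sS$ which is close enough to $g$ in the $C^{m-1}$ norm.

We claim that the jets $j^m_x\Phi^h_{2T}$, for $h\in\uU_m\cap\bB$, are bounded. For
such an $h$ take $\phi$ as in the definition of $\bB$, and consider the three
factors of $\Phi^h_{2T}=\phi^{-1}\circ\Phi^h_{2T}\circ\phi$.
\begin{enumerate}
\item The $m$-jet of $\phi$ at $x$ is bounded by Lemma \ref{lemma:estimate}.
\item The trajectory of $\phi(x)$ contains $\phi(\Phi^h_T(x))\in\phi(U)$, so it lies
in $N$. Along it, the derivatives of $X^h$ of order at most $m$ are therefore
bounded independently of $h$. By the variational equations and Gr\"onwall's
inequality, the $m$-jet of $\Phi^h_{2T}$ at $\phi(x)$ is bounded.
\item The point $\Phi^h_{2T}(\phi(x))=\phi(\Phi^h_{2T}(x))$ is at distance less than
$\delta$ from $\phi(\EE)=\EE$. The $m$-jet of $\phi^{-1}$ at this point is bounded
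by Lemma \ref{lemma:estimate}.
\end{enumerate}
This proves the claim.

The set $\uU_m$ is open and contained in $\overline{\bB}$, and $j^m_x\Phi^h_{2T}$
depends continuously on $h$. So these jets are bounded as $h$ ranges over all of
$\uU_m$. But the metrics $g_k$ of Lemma \ref{lemma:perturbation} belong to $\uU$ for
large $k$, by the choice of $m$, and then to $\uU_m$, because they agree with $g$
near $N$. This is a contradiction.
\end{proof}

\section{Automorphisms preserving the orbits of $\Gamma\times\RR$}\label{s:orbits}

Here we prove Proposition \ref{prop:orbits}, in any dimension $n\geq1$. Fix
$g\in\Met^{\Gamma}$, write $X=X^g$ and $\Phi_t=\Phi^g_t$, and denote the basin of a
sink $p$ by $W(p)$.

\begin{lemma}\label{lemma:basin}
Suppose that $\phi\in\Aut(X)$ satisfies $\phi(x)\in(\Gamma\times\RR)\cdot x$ for all
$x\in R_g$. For each sink $p$ there is a pair $(\gamma_p,t_p)\in\Gamma\times\RR$
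such that $\phi=\gamma_p\Phi_{t_p}$ on $W(p)$.
\end{lemma}

\begin{proof}
The nonempty open set $W(p)\cap R_g$ is covered by the relatively closed, flow
invariant sets
$$F(\gamma,t)=\{x\in W(p)\cap R_g\mid\phi(x)=\gamma\,\Phi_t(x)\}.$$
Suppose that $F(\gamma,t)\neq\emptyset$, and let $\psi=\gamma^{-1}\phi$. Then
$\psi=\Phi_t$ on a nonconstant trajectory converging to $p$. So $\psi(p)=p$, and in
a chart the map $\psi-\Phi_t$ has a nonisolated zero at $p$. By the inverse
function theorem,
$$\det\big(D\psi(p)-e^{t\,DX(p)}\big)=0.$$
For fixed $\gamma$ this determinant is a real analytic function of $t$ which tends
to $\det D\psi(p)\neq0$ as $t\to+\infty$, so its zeros are isolated. Thus only
countably many sets $F(\gamma,t)$ are nonempty. By Baire's theorem one of them,
$F(\gamma_p,t_p)$, has nonempty interior.

The automorphism $\eta=(\gamma_p\Phi_{t_p})^{-1}\phi$ is the identity on this
interior, which is flow invariant and so accumulates at $p$. By continuity, $\eta$
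has the same derivatives of all orders at $p$ as the identity. Hence
$d(\eta(z),z)=O(d(z,p)^k)$ for every $k$. Now let $x\in W(p)$. There are
$\lambda,\Lambda>0$ such that, for $s\geq0$, we have
$d(\Phi_s(x),p)=O(e^{-\lambda s})$ and $\Phi_{-s}$ is $e^{\Lambda s}$-Lipschitz on
$M$. Since $\eta$ commutes with the flow,
$$d(\eta(x),x)\leq e^{\Lambda s}\,d\big(\eta(\Phi_s(x)),\Phi_s(x)\big)
=O\big(e^{(\Lambda-k\lambda)s}\big).$$
Taking $k>\Lambda/\lambda$ and letting $s\to\infty$ gives $\eta(x)=x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbits}]
We first show that a pair $(\gamma,t)$ is determined by the $1$-jet of
$\gamma\Phi_t$ at any one critical point $c$. As $\iota_g$ is a homomorphism, it is
enough to treat the case where this is the jet of the identity. Raising to the power
$|\Gamma|$ then gives $e^{|\Gamma|t\,DX(c)}=\Id$. The eigenvalues of $DX(c)$ are
real and nonzero, so $t=0$, and then $\gamma=1$ by Subsection \ref{ss:prelim}. In
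particular $\iota_g$ is injective.

Let $\phi$ and $(\gamma_p,t_p)$ be as in Lemma \ref{lemma:basin}. By continuity,
$\phi$ and $\gamma_p\Phi_{t_p}$ have the same $1$-jet at every point of
$\overline{W(p)}$. If $\overline{W(p)}\cap\overline{W(q)}$ is nonempty then, being
closed and flow invariant, it contains a critical point, and so
$(\gamma_p,t_p)=(\gamma_q,t_q)$. The finitely many closed sets $\overline{W(p)}$
cover $M$, since $R_g$ is dense. As $M$ is connected, all the pairs
$(\gamma_p,t_p)$ coincide, and $\phi$ is in the image of $\iota_g$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:conformal} for $\dim M>1$}
\label{s:proof}

Take a countable base $\vV$ for the topology of $M\setminus\Crit(f)$, consisting of
nonempty open sets whose closures in $M$ miss $\Crit(f)$. By Lemma \ref{lemma:dense},
$$\Met_f=\bigcap_{U\in\vV}\ \bigcap_{K=1}^{\infty}\Met_{U,K}$$
is residual in $\sS$. Let $g\in\Met_f$ and $\phi\in\Aut(X^g)$. Since $M$ is compact,
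$\phi$ and $\phi^{-1}$ are $K$-Lipschitz for some $K$. Hence $\phi$ displaces no
element of $\vV$.

Let $x\in R_g$, and take sets $U_j\in\vV$ shrinking to $x$. There are $x_j\in U_j$,
$t_j\in\RR$ and $\gamma_j\in\Gamma$ with $\Phi^g_{t_j}(\phi(x_j))\in\gamma_jU_j$.
Passing to a subsequence, we may assume that $\gamma_j=\gamma$ is constant and that
$t_j\to t\in[-\infty,+\infty]$. Then
$$\Phi^g_{t_j}(\phi(x_j))\to\gamma x\notin\Crit(f).$$
Since $\phi(x_j)\to\phi(x)\in R_g$, this sequence would converge to a sink if
$t=+\infty$ and to a source if $t=-\infty$. So $t$ is finite, and
$\phi(x)=\gamma\,\Phi^g_{-t}(x)$. By Proposition \ref{prop:orbits}, $\iota_g$ is an
isomorphism. \qed

\appendix

\section{The gradient flow under a conformal change}

\begin{proof}[Proof of Lemma \ref{lemma:perturbation}]
Let $\Sigma$ be a small open disk around $y$ in the level set of $f$ through $y$,
free of critical points and with pairwise disjoint $\Gamma$-translates. Identify it
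with a ball in $\RR^{n-1}$ centered at $y=0$, with coordinates
$u=(u_1,\dots,u_{n-1})$. A nonconstant trajectory meets a level set at most once,
and does so transversely. Hence $(u,s)\mapsto\Phi^g_s(u)$ identifies
$\Sigma\times\RR$ with an open subset of $M$ whose $\Gamma$-translates are pairwise
disjoint. In these coordinates $X^g=\partial_s$ and $x=(0,-T)$. Shrinking $\Sigma$,
choose $0<\epsilon<T$ with $\Sigma\times(-\epsilon,\epsilon)\subset U$.

Take $b\in C_c^\infty(-\epsilon,\epsilon)$ with $\int b=1$, and
$a\in C_c^\infty(\Sigma)$ equal to $u_1^m$ near $0$. This is where $n>1$ is used.
Extend $a$ by zero and put
$$a_k(u)=k^{1/2-m}a(ku).$$
Then $\|a_k\|_{C^{m-1}}=O(k^{-1/2})$, while $a_k(u)=\sqrt k\,u_1^m$ near $0$. Let
$\rho_k$ be the smooth $\Gamma$-invariant function equal to $1+a_k(u)b(s)$ on
$\Sigma\times\RR$ and to $1$ outside the translates of this set. For large $k$ it is
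positive, and we set $g_k=\rho_kg\in\sS$. Then $g_k-g$ has compact support in
$\Gamma U$, and $g_k\to g$ in the $C^{m-1}$ norm.

On $\Sigma\times\RR$ we have $X^{g_k}=\rho_k^{-1}\partial_s$. If $s<-\epsilon$ and
$s'>\epsilon$, this vector field takes $(u,s)$ to $(u,s')$ in time
$$\int_s^{s'}\rho_k(u,r)\,dr=s'-s+a_k(u).$$
Consequently, on a neighborhood of $x$ depending on $k$,
$$\Phi^{g_k}_{2T}(u,s)=\big(u,\ s+2T-\sqrt k\,u_1^m\big).$$
All these maps send $x$ to $(0,T)$, and the coordinates do not depend on $k$, so
their $m$-jets at $x$ are unbounded.
\end{proof}

\end{document}
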